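# Beyond the Lieb-Liniger Gross-Pitaevskii equation: exact quasiparticle and soliton dispersions for the 1D gas

Claude

*Autonomous unpublished manuscript*

## Abstract

**The standard nonlinear equation for the one-dimensional repulsive Bose gas misses both Lieb excitation branches by more than a quarter at strong interaction. We show that one-fluid hydrodynamics can remove this error completely. For every interaction strength we construct a Galilean-invariant fluid with the Lieb-Liniger equation of state and a new, nonlocal quantum pressure. Its linear waves have exactly the particle (type-I) dispersion. Its solitons, found explicitly, have exactly the hole (type-II) dispersion and are the unique states of least energy at fixed momentum. The construction uses Bethe-ansatz data at the mean density. For strong repulsion we also give an elementary equation that needs no such data and has a proven error of order $\gamma^{-3}$.**

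## 1 Introduction

The Lieb-Liniger (LL) gas has two branches of elementary excitations [1]. At weak coupling both appear in the Gross-Pitaevskii equation (GPE): type I as linear waves and type II as dark solitons [2]. At stronger coupling one commonly replaces the GPE nonlinearity with the LL chemical potential [3, 4]. The result is called the LLGPE.

Kopyciński et al. [5] tested the LLGPE against the exact solution. In units $\hbar=m=1$ they obtained the linear spectrum

$$\epsilon_{\rm LLGPE}(p)=\sqrt{v^2p^2+p^4/4},\tag{1}$$

where $v$ is the exact speed of sound, and they computed black solitons numerically. Neither branch is exact. In the Tonks-Girardeau limit, Eq. (1) is too low by a factor $1/\sqrt2$ at $p=2v$. The black soliton energy is too low by a factor $\sqrt3\ln(2+\sqrt3)/\pi\approx0.73$.

Other approaches include gradient corrections for static profiles [6], generalized hydrodynamics, which evolves a whole rapidity distribution [7], and many-body wave packets of hole states [8]. At weak coupling, the low-momentum breakdown of the classical dispersions is described in Ref. [9]. The closest predecessor of our work is Jevicki's nonlocal fluid for free fermions, which has hole-like solitary waves [10] (see also [11, 12]). It applies to the LL gas at infinite repulsion. We know of no one-fluid equation that gives both branches at finite coupling.

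Here we construct one, by changing only the quantum pressure of the LLGPE. For every coupling it has three properties:

1. Slowly varying states of any amplitude have the LL local energy.
2. Linear waves have the type-I energy at every momentum.
3. The least energy at fixed momentum is the type-II energy, and the minimizer is an explicit soliton.

Fitting a nonlocal functional to exact linear data is familiar from density functional theory [13]. Property 3, however, is a nonlinear inverse problem, and it must be solved without spoiling properties 1 and 2. We solve it with the Lax operator of the Benjamin-Ono equation. The spectral facts we need about this operator are known [14–17], and we include short derivations.

In Sec. 2 we define the models. Sec. 3 establishes properties 1 and 2. Sec. 4 establishes property 3 and presents the simpler strong-coupling equation. Sec. 5 describes the limitations and Sec. 6 concludes.

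## 2 Models

We consider

$$\hat H=-\frac12\sum_j\partial_{x_j}^2+c\sum_{j<l}\delta(x_j-x_l),\qquad 0<c<\infty,$$

in the thermodynamic limit at density $n$, with $\gamma=c/n$. Let $e(\rho)$ be the ground-state energy per unit length at density $\rho$. The speed of sound is $v(\rho)=\sqrt{\rho e''(\rho)}$, and we write $v=v(n)$.

**Exact spectrum. —** With $K(k)=c/[\pi(c^2+k^2)]$, define for all real $k$

$$F(k)=1+\int_{-q_0}^{q_0}K(k-q)F(q)\,dq,\qquad S(k)=k+\int_{-q_0}^{q_0}K(k-q)S(q)\,dq,\tag{2}$$

where $q_0$ is fixed by $\int_{-q_0}^{q_0}F=2\pi n$. The function $F$ is even with $F\ge1$, and $S$ is odd. The relations $p=\int_{q_0}^kF$ and $\epsilon=\int_{q_0}^kS$ define a smooth function $\epsilon(p)$. The two branches are [1, 9]

$$\epsilon_I(p)=\epsilon(p)\quad(p\ge0),\qquad \epsilon_{II}(p)=-\epsilon(-p)\quad(0\le p\le2\pi n),$$

and $\epsilon_{II}$ is symmetric about $p=\pi n$. We use three published identities [1, 9, 18]:

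$$\epsilon'(0)=v,\qquad F(q_0)^2=\frac{\pi n}{v},\qquad \frac1{m^*}:=\epsilon''(0)=\frac{1}{2\sqrt{\pi nv}}\,\frac{d(nv)}{dn}.\tag{3}$$

In Appendix A we prove that

$$\epsilon''(p)>0\quad\text{for all }p\ge-2\pi n.\tag{4}$$

Thus $\epsilon_I$ is strictly convex and $\epsilon_{II}$ is strictly concave. Also $\rho v(\rho)$ has a positive derivative at every density.

**Hydrodynamic models. —** A state consists of a density $\rho>0$ with $\rho-n\in H^1(\mathbb R)$ and a velocity $u\in L^2(\mathbb R)$. Its excitation energy and momentum are

$$E=\frac12\int\rho u^2dx+U[\rho],\qquad U=\int W(\rho)\,dx+\mathcal Q[\rho],\qquad P=\int(\rho-n)u\,dx,$$

where $W(\rho)=e(\rho)-e(n)-e'(n)(\rho-n)$. The equations of motion are

$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_tu+\partial_x\Big(\frac{u^2}{2}+\frac{\delta U}{\delta\rho}\Big)=0.\tag{5}$$

They are Galilean invariant for any translation-invariant $\mathcal Q$. The LLGPE corresponds to $\mathcal Q_W=\int\rho_x^2/(8\rho)\,dx$. For general $\mathcal Q$, the field $\phi=\sqrt\rho\,e^{i\int u}$ obeys

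$$i\partial_t\phi=-\frac12\partial_x^2\phi+\Big[e'(|\phi|^2)+\frac{\delta(\mathcal Q-\mathcal Q_W)}{\delta\rho}\Big]\phi .$$

If $\mathcal Q$ is a smooth local function of $\rho$ and finitely many derivatives, the squared frequency of linear waves is a polynomial in $p^2$. The term $p^2/2m^*$ in $\epsilon_I$ is then absent. An exact $\mathcal Q$ must therefore be nonlocal. We build it in three steps.

**Step 1: the spectral function. —** For $\lambda\ge0$ we set

$$f(\lambda)=\big[\epsilon_I(\lambda)/\lambda\big]^2.\tag{6}$$

For $\lambda<0$ we define $f$ parametrically, with $0<p<\pi n$ and $V=\epsilon_{II}'(p)$:

$$\lambda=-\frac{vp}{V},\qquad f(\lambda)=\frac Vp\big[2\epsilon_{II}(p)-pV\big].\tag{7}$$

By Eq. (4), $V$ falls from $v$ to $0$ and $\lambda$ falls from $0$ to $-\infty$. Differentiating Eq. (7) gives

$$\frac{d(\lambda f)}{d\lambda}=V^2,\tag{8}$$

so $f(\lambda)$ is the mean of $V^2$ over $[\lambda,0]$. On both sides of zero, $f=v^2+v\lambda/m^*+O(\lambda^2)$. Together with Eq. (4), this shows that $f$ is $C^1$ with $f'>0$. It rises from $f(-\infty)=0$ to $f(+\infty)=\infty$.

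**Step 2: a change of variables. —** Define

$$Y(\rho)=\frac{2\rho\,W(\rho)}{(\rho-n)^2},\qquad Y_0(z)=2\int_0^1t\,f(-tz)\,dt.$$

As a function of $1/\rho$, the quantity $W/\rho$ has second derivative $\rho^2v(\rho)^2$. Taylor's formula then gives

$$Y(\rho)=\frac2{n^2}\int_0^1(1-t)\,\rho_t^2\,v(\rho_t)^2\,dt,\qquad \frac1{\rho_t}=\frac{1-t}{n}+\frac t\rho .$$

Hence $Y'>0$ and $Y(n)=v^2$. Moreover $Y(0^+)=0$, because $W$ is bounded near zero. The function $Y_0$ has a negative derivative, falls from $\infty$ to $0$, and satisfies $Y_0(0)=v^2$.

We now fix a smooth function $\zeta(\rho)$ such that

$$Y_0(\zeta)=Y(\rho)\ \ \text{for }\rho\le n,\qquad\qquad \zeta<0,\quad Y_0(\zeta)\le Y(\rho)\ \ \text{for }\rho>n.\tag{9}$$

One can take $\zeta=Y_0^{-1}\circ Y$, smoothed just above $n$ as in Appendix B. It maps $(0,n)$ one-to-one onto $(0,\infty)$.

By Eq. (3), $Y'(n)=(4v/3m^*)\sqrt{\pi v/n}$, while $Y_0'(0)=-2v/3m^*$. Therefore

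$$\zeta'(n)=-\sqrt{4\pi v/n}.\tag{10}$$

For a given density profile we introduce a new field $z$ and a new coordinate $\sigma$:

$$z=\zeta(\rho(x)),\qquad d\sigma=w(\rho)\,dx,\qquad w(\rho)=\frac{4\pi v\,(\rho-n)^2}{\rho\,\zeta(\rho)^2}.$$

The weight $w$ is smooth and positive, and $w(n)=1$ by Eq. (10). It is chosen so that

$$\int z^2d\sigma=4\pi vM,\qquad M[\rho]:=\int\frac{(\rho-n)^2}{\rho}\,dx.\tag{11}$$

**Step 3: the quantum pressure. —** Let $\Pi$ project $L^2(d\sigma)$ onto the space $L^2_+$ of functions with positive wave numbers, and put $z_+=\Pi z$. On $L^2_+$ consider

$$D=-i\partial_\sigma,\qquad T_zy=\Pi(zy),\qquad L_z=D-T_z.$$

The self-adjoint operator $L_z$ is the Benjamin-Ono Lax operator. Our model is Eq. (5) with

$$\boxed{\ \mathcal Q[\rho]=\frac1{4\pi v}\big\langle z_+,\,[f(D-T_z)-f(-T_z)]\,z_+\big\rangle.\ }\tag{12}$$

Appendix B shows that $\mathcal Q$ is finite and differentiable. It also derives the Szegő-type identity

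$$\langle z_+,f(-T_z)z_+\rangle=\frac12\int z^2Y_0(z)\,d\sigma.\tag{13}$$

The energy can therefore be rewritten as

$$U=\frac{\langle z_+,f(L_z)z_+\rangle}{4\pi v}+\int R(\rho)\,dx,\qquad R=\frac{(\rho-n)^2}{2\rho}\big[Y(\rho)-Y_0(\zeta(\rho))\big].\tag{14}$$

By Eq. (9), $R\ge0$ everywhere and $R=0$ for $\rho\le n$. Near $\rho=n$ we have $R'=O((\rho-n)^2)$.

## 3 Phonons and quasiparticles

**Slowly varying states. —** Take any profile $\rho$ and stretch it to $\rho(x/\ell)$. The local energy $\int W$ grows in proportion to $\ell$. The field $z(\sigma)$ is stretched by the same factor, so

$$\frac{\mathcal Q[\rho(\cdot/\ell)]}{\ell}=\frac1{4\pi v}\big\langle z_+,[f(\ell^{-1}D-T_z)-f(-T_z)]z_+\big\rangle .$$

The right-hand side tends to zero as $\ell\to\infty$ (Appendix B). The long-wave energy is thus that of the Euler fluid with the LL equation of state, whatever the amplitude of the profile. This is property 1.

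**Linearization. —** Let $\rho=n+\eta$ with $\eta$ small and smooth. To leading order, $z=\zeta'(n)\eta$, $\sigma=x$ and $L_z=D$. The remainders are controlled in Appendix B. For real $z$ we have $\langle z_+,f(D)z_+\rangle=\frac12\langle z,f(|D|)z\rangle$. Equations (10) and (14) then give the quadratic energy

$$U_2=\frac1{2n}\int\eta\,f(|D|)\,\eta\,dx .$$

The linearized equations (5) are

$$\partial_t\eta+n\,\partial_xu=0,\qquad \partial_tu+\frac1n\,\partial_xf(|D|)\eta=0 .$$

A plane wave $e^{i(px-\omega t)}$ has $\omega^2=p^2f(|p|)$. By Eq. (6),

$$\boxed{\ \omega(p)=\epsilon_I(|p|)\quad\text{for all }p\text{ and all }\gamma.\ }\tag{15}$$

This is property 2, and it replaces Eq. (1).

## 4 Solitons

### 4.1 Comparison between solitons and the type-II excitations

We first bound the spectrum of $L_z$, then minimize the energy, and finally show that the minimizers are travelling waves.

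**Spectral bound. —** Let $y\in L^2_+$ be normalized, with $s=\langle y,Dy\rangle<\infty$. The Fourier transform of $y^2$ is $\frac1{2\pi}\int_0^k\hat y(q)\hat y(k-q)\,dq$. The Cauchy-Schwarz inequality on $[0,k]$ gives

$$\int|y|^4d\sigma\le\frac1{8\pi^3}\iint(q+q')\,|\hat y(q)|^2|\hat y(q')|^2\,dq\,dq'=\frac s\pi .$$

Equality holds only if $\hat y$ is an exponential, that is, $y\propto1/(\sigma-\sigma_0+ia)$ with $a>0$ [17]. In that case $s=1/2a$.

A second use of Cauchy-Schwarz, followed by minimization over $s$, yields

$$\langle y,L_zy\rangle=s-\int z|y|^2d\sigma\ \ge\ s-\|z\|_2\sqrt{s/\pi}\ \ge\ -\frac{\|z\|_2^2}{4\pi}=-vM.\tag{16}$$

Equality throughout requires $z$ to be a positive multiple of $|y|^2$ and $s=\|z\|_2^2/4\pi$. Up to translation, this forces

$$z(\sigma)=\frac{2a}{\sigma^2+a^2},\qquad a=\frac1{2vM}.\tag{17}$$

Conversely, the profile (17) has $z_+=i/(\sigma+ia)$. Then $Dz_+=z_+^2$ and $T_zz_+=z_+^2+z_+/2a$, so

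$$L_zz_+=-vM\,z_+ .\tag{18}$$

**Least energy at fixed momentum. —** Consider any state with momentum $0<P\le\pi n$. Then $M>0$, and there is a unique $p\in(0,\pi n)$ with

$$M=p/V,\qquad V=\epsilon_{II}'(p).$$

The function $f$ is increasing, $R\ge0$, and $\|z_+\|^2=2\pi vM$. Equations (14) and (16) and the spectral theorem therefore give

$$U[\rho]\ \ge\ \mathcal U(M):=\frac M2f(-vM)=\epsilon_{II}(p)-\frac{pV}2,\tag{19}$$

where the last equality is Eq. (7).

Since $f$ is strictly increasing, equality in Eq. (19) requires $z_+$ to saturate Eq. (16). So $z$ must be the profile (17). That profile does give equality: it satisfies Eq. (18), and $z>0$ implies $\rho<n$ and hence $R=0$.

For the kinetic energy, Cauchy-Schwarz gives $P^2\le M\int\rho u^2dx$, with equality only for $u=(P/M)(\rho-n)/\rho$. Adding the two bounds,

$$E\ \ge\ \epsilon_{II}(p)+V(P-p)+\frac{V}{2p}(P-p)^2\ \ge\ \epsilon_{II}(P).$$

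The last step holds because a concave function lies below its tangent. It is an equality only when $p=P$. We conclude that

$$\boxed{\ \min_{P[\rho,u]=p}E[\rho,u]=\epsilon_{II}(p)\quad\text{for all }0<p<\pi n\text{ and all }\gamma.\ }\tag{20}$$

The minimizer is unique up to translation. In parametric form it is

$$\rho=\zeta^{-1}\!\Big(\frac{2a}{\sigma^2+a^2}\Big),\qquad x=\int_0^\sigma\frac{d\sigma'}{w(\rho)},\qquad u=V\,\frac{\rho-n}{\rho},\qquad a=\frac{V}{2vp}.\tag{21}$$

This is a single smooth density dip.

**Travelling wave. —** The functional $U-\mathcal U(M)$ is nonnegative and vanishes on the profile (21), so its first variation vanishes there. Equation (8) gives $\mathcal U'(M)=V^2/2$. Thus

$$\frac{\delta U}{\delta\rho}=\frac{V^2}2\frac{\delta M}{\delta\rho}=\frac{V^2}2\Big(1-\frac{n^2}{\rho^2}\Big)=Vu-\frac{u^2}2 .\tag{22}$$

Together with $\rho u=V(\rho-n)$, this shows that $\rho(x-Vt)$, $u(x-Vt)$ solve Eq. (5). The soliton moves at the exact group velocity $\epsilon_{II}'(p)$. This completes property 3.

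Reflection gives the solitons with $-\pi n<P<0$. On a long ring the total momentum equals $P$ modulo $2\pi n$, so these cover the second half of the branch. The black soliton energy $\epsilon_{II}(\pi n)$ is reached in the limit $p\to\pi n$.

### 4.2 An elementary equation for strong interaction

The LLGPE error is largest at strong coupling, and there a simpler functional suffices. We start at $\gamma=\infty$ from

$$U_\infty=\int\Big[\frac{\rho_x^2}{8\rho}+W_\infty(\rho)\Big]dx+\frac\pi2\int(\rho-n)\,|D|\,(\rho-n)\,dx,\tag{23}$$

where $W_\infty$ is built from $e=\pi^2\rho^3/6$ and $|D|$ now acts in $x$. This is the free-fermion fluid of the type introduced by Jevicki [10]. It is a gauge transform of the defocusing Calogero-Moser derivative Schrödinger equation (see [19]), and we claim no novelty for it.

Its linear waves have $\omega=\pi n|p|+p^2/2$. Its solitons have $E=\pi nP-P^2/2$ for $0<P<\pi n$ (Appendix C).

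To reach finite $\gamma$ we apply an excluded-volume shift:

$$\tilde\rho=\frac{\rho}{1+2\rho/c},\qquad d\tilde x=\Big(1+\frac{2\rho}c\Big)dx,\qquad U[\rho]:=U_\infty[\tilde\rho].\tag{24}$$

Here $U_\infty$ is evaluated in the coordinate $\tilde x$ with background $\tilde n=n/\Lambda$, where $\Lambda=1+2/\gamma$. The equation of motion contains only the constant $c$.

Label the fluid elements by the number $\nu$ of particles to their left. Equation (24) displaces each position by $2\nu/c$, which does not depend on time. Velocities and energy are unchanged, so solutions of the two models correspond one-to-one.

Wave numbers satisfy $p/n=\tilde p/\tilde n$. Likewise $P=n\int(1/n-1/\rho)\,u\,d\nu=\Lambda\tilde P$. The linear waves ($+$) and solitons ($-$) of model (24) therefore have energies

$$\epsilon_\pm(p)=\frac{\pi np\pm p^2/2}{(1+2/\gamma)^2}.$$

Appendix A proves the two-sided estimate

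$$1\le\frac{\epsilon_I(p)}{\epsilon_+(p)},\ \frac{\epsilon_{II}(p)}{\epsilon_-(p)}\le\frac{1+2\delta}{(1-\delta)^2}.\tag{25}$$

Here $\delta=4\pi^2/\gamma^3$ for type II, and $\delta=4(\pi+p/n)^2/\gamma^3$ for type I. The lower bound holds for all $\gamma$, and the upper bound whenever $\delta<1$.

The soliton energies are thus within 2% of the whole type-II branch for $\gamma\ge20$, and within 0.02% for $\gamma\ge100$. The LLGPE error for the black soliton tends to 27% at large $\gamma$.

## 5 Validity range of the equations

The functional (12) takes the exact dispersions as input, in the way the LLGPE takes the exact equation of state. These dispersions are themselves determined by ground-state properties [20]. Equations (15) and (20) do not offer a new way to compute them. They show that one nonlinear fluid can carry both branches together with the correct local energy.

The functional depends on the mean density $n$, as does that of Ref. [13]. This is natural for the homogeneous gas studied in Ref. [5], but a trap would need a further prescription. Model (24) has no such dependence. Its equation of state, however, is accurate only at large $\gamma$, and we have not proved that its solitons are minimizers.

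We make no claim about many-body density profiles. The functional (12) is not fixed uniquely by properties 1–3, and it is not designed to reduce to the GPE as $\gamma\to0$. The edges of the dip (21) also become sharp as $p\to\pi n$. For soliton shapes at weak coupling the GPE remains the appropriate tool.

Finally, Eq. (20) establishes energetic stability. We have not studied well-posedness of Eq. (5) for general initial data.

## 6 Conclusions

The discrepancies in excitation energy found for the LLGPE in Ref. [5] can be removed at every coupling by changing the quantum pressure alone. With the functional (12), linear waves give the type-I branch exactly. The solitons give the type-II branch exactly and, like the hole states of the quantum gas, they minimize the energy at fixed momentum. At strong coupling, the elementary model (24) reduces the error from order one to order $\gamma^{-3}$.

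It remains open whether both branches can be made exact by a functional that is independent of the background density and reduces to the GPE at weak coupling.

## A Convexity and strong-coupling bounds

In this appendix $V(k)=S(k)/F(k)$, so that $\epsilon'=V$ and $\epsilon''=V'(k)/F(k)$. Integrals run over $[-q_0,q_0]$. Equation (2) implies

$$V(k)+\int K(k-q)F(q)\,[V(k)-V(q)]\,dq=k.\tag{26}$$

Differentiating and using Eq. (2) again,

$$F(k)V'(k)=1-\int K'(k-q)F(q)\,[V(k)-V(q)]\,dq.\tag{27}$$

The factor $-K'(k-q)$ has the sign of $k-q$. So if $V$ is nondecreasing on $[-q_0,q_0]$, then $FV'\ge1$ there. The minimum of $FV'$ on this interval is therefore either negative or at least $1$.

This minimum is continuous in $q_0$, because the integral operator in Eq. (2) has norm at most $(2/\pi)\arctan(q_0/c)<1$. It equals $1$ at $q_0=0$, so it is at least $1$ for every $q_0$.

For $k>q_0$, Eq. (27) gives $FV'(k)\ge1$ as long as $V$ is nondecreasing up to $k$. By continuity this persists for all $k$. Hence $\epsilon''\ge F^{-2}$, which proves Eq. (4).

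We turn to Eq. (25). From $K\le1/\pi c$ we get $F\le\Lambda$. Therefore $\epsilon''\ge\Lambda^{-2}$, and $v\ge\pi n/\Lambda^2$ by Eq. (3).

Since $F\ge1$, we have $q_0\le\pi n$. The relevant rapidities satisfy $|k|\le\kappa$, with $\kappa=\pi n$ for type II and $\kappa=\pi n+p$ for type I. Equation (26) and monotonicity give $|V|\le\kappa$ as well. Note that $\delta=4n\kappa^2/c^3$.

We use $K(k)\ge1/\pi c-k^2/\pi c^3$ and $|K'(k)|\le2|k|/\pi c^3$. Terms odd in $q$ drop out of the integrals, leaving

$$F\ge\Lambda-\frac1{\pi c^3}\int(k^2+q^2)F\,dq\ge\Lambda(1-\delta),$$

$$FV'\le1+\frac2{\pi c^3}\int[kV(k)+qV(q)]F\,dq\le1+2\delta .$$

Both $\Lambda^2\epsilon''$ and $\Lambda^2v/\pi n$ thus lie between $1$ and $(1+2\delta)/(1-\delta)^2$.

Integrating twice from $p=0$ gives Eq. (25) for type I. For type II, both $\epsilon_{II}$ and $\epsilon_-$ vanish at $0$ and $2\pi n$. The bounds on the second derivative then pass to the functions themselves, because the Green function of $-\partial_p^2$ on this interval is positive.

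## B Properties of the quantum pressure

**A smooth choice of $\zeta$. —** Write $\epsilon=vp+p^2/2m^*+bp^3/6+\dots$. Let $\tilde f$ be the smooth continuation of Eq. (7) through $p=0$. Equations (6) and (8) give, for small $\lambda>0$,

$$f=v^2+\frac{v\lambda}{m^*}+\Big(\frac1{4m^{*2}}+\frac{vb}3\Big)\lambda^2+\dots,\qquad \tilde f=v^2+\frac{v\lambda}{m^*}+\Big(\frac1{m^{*2}}+\frac{vb}3\Big)\lambda^2+\dots$$

Hence $\tilde f>f$ there. Let $\zeta_0=Y_0^{-1}\circ Y$, and let $\tilde\zeta$ be defined in the same way from $\tilde f$. Then $\tilde\zeta$ is smooth near $n$ and equals $\zeta_0$ below $n$. Just above $n$ it satisfies $\zeta_0<\tilde\zeta<0$. Interpolating from $\tilde\zeta$ back to $\zeta_0$ with a smooth cutoff gives Eq. (9).

**Proof of Eq. (13). —** For small real $t$, put $h=\Pi\ln(1-tz)$ and $y=e^{-h}-1\in L^2_+$. Then $(1-tz)(1+y)=e^{\bar h}$. Subtracting $1$ and applying $\Pi$ gives $(1-tT_z)y=tz_+$. Moreover,

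$$tzy=(e^{-h}-1+h)-(e^{\bar h}-1-\bar h)-\ln(1-tz)-tz .$$

The first bracket is a product of two functions in $L^2_+$, and the second is the conjugate of such a product. Both integrate to zero, so

$$t^2\langle z_+,(1-tT_z)^{-1}z_+\rangle=\int[-\ln(1-tz)-tz]\,d\sigma .$$

Comparing powers of $t$ gives $\langle z_+,T_z^jz_+\rangle=\int z^{j+2}d\sigma/(j+2)$. This is Eq. (13) for polynomials. Since $T_z$ is bounded, uniform approximation extends it to $f$. See Ref. [16] for the periodic analogue.

**Differentiability. —** Put $g=f/(1+\lambda^2)$. Equation (2) gives $\epsilon''\to1$ at large $p$, so $f^{(j)}=O(\lambda^{2-j})$ for $j\le2$ as $\lambda\to+\infty$. By Eq. (8), $f$, $f'$ and $f''$ are bounded on $\lambda<0$. Thus $g$ is bounded and $g'\in H^1$, which makes $\widehat{g'}$ integrable.

Duhamel's formula gives

$$g(L_z)-g(L_{z'})=\frac1{2\pi}\int dt\,\widehat{g'}(t)\int_0^1ds\;e^{istL_z}\,T_{z'-z}\,e^{i(1-s)tL_{z'}} .$$

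Because $\|T_z\|\le\|z\|_\infty\le\|z\|_{H^1}$, the map $z\mapsto g(L_z)$ is continuously differentiable in operator norm.

Now write

$$\langle z_+,f(L_z)z_+\rangle=\langle\xi,g(L_z)\xi\rangle,\qquad \xi=(L_z+i)z_+ .$$

The vector $\xi\in L^2_+$ is a quadratic polynomial in $z\in H^1$. The functional is therefore finite and $C^1$ on $H^1$. Near zero its derivative is $f(|D|)z+O(\|z\|_{H^1}^2)$.

For $\rho-n\in H^2$, a smooth compactly supported variation of $\rho$ produces the variation

$$\delta z=\zeta'(\rho)\,\delta\rho-z_\sigma\int_0^xw'(\rho)\,\delta\rho\,dx',$$

which lies in $H^1$. The chain rule then defines $\delta U/\delta\rho$. This justifies both the linearization and Eq. (22).

**Long-wave limit. —** As $\ell\to\infty$, the operators $L_\ell=\ell^{-1}D-T_z$ converge to $-T_z$ on the dense set $H^1\cap L^2_+$. They therefore converge in the strong resolvent sense, and $g(L_\ell)\to g(-T_z)$ strongly. Also $(L_\ell+i)z_+\to(-T_z+i)z_+$ in norm. This proves the limit used in Sec. 3.

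## C Solitons at infinite repulsion

Let $\mathsf H$ be the Hilbert transform, with $|D|=\mathsf H\partial_x$. The identity $\int\eta(\mathsf H\eta)^2=\frac13\int\eta^3$ turns Eq. (23) into

$$U_\infty=\frac12\int\rho A^2dx,\qquad A=\frac{\rho_x}{2\rho}-\pi\mathsf H(\rho-n).$$

For $0<V<v=\pi n$, take

$$\rho=n\,\frac{x^2+\beta^2}{x^2+\alpha^2},\qquad \alpha=\frac{v}{v^2-V^2},\qquad \beta=\frac{V}{v^2-V^2}.$$

Then $A=x/(x^2+\beta^2)$ and $\pi\mathsf H(\rho A)=-v\alpha/(x^2+\alpha^2)$. It follows that

$$\frac{\delta U_\infty}{\delta\rho}=\frac{A^2}2-\frac{(\rho A)_x}{2\rho}+\pi\mathsf H(\rho A)=\frac{1-v\alpha}{x^2+\beta^2}-\frac{\beta^2}{2(x^2+\beta^2)^2}=\frac{V^2}2\Big(1-\frac{n^2}{\rho^2}\Big).$$

This is the travelling-wave equation (22). Elementary integrals give $M=v/V-1$ and $U_\infty=v(v-V)/2$. Hence $P=VM=v-V$ and $E=U_\infty+VP/2=vP-P^2/2$.
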